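\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks
\def\R{\mathbb{R}}
\def\dd{\mathop{}\!\mathrm{d}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Nus}{\mathrm{Nu}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Bu}{\bm{u}}
\newcommand{\Bv}{\bm{v}}
\newcommand{\Be}{\bm{e}}

\title{Sharpness of the linear heat-transport exponent for Darcy--Boussinesq convection in layered porous media in a fixed container}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
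\maketitle

\begin{abstract}
The Nusselt number of convection in a porous layer is known to obey $\Nus\le C\,\Ra$. We prove that the exponent is attained by exact solutions of the unforced Darcy--Boussinesq system. We construct a single upright container, with flat isothermal plates and insulating side walls, in which every horizontally layered medium has steady states with $\Nus=\Ra^{1-o(1)}$ for all large $\Ra$. This includes the classical homogeneous isotropic medium, and it holds uniformly in the width of the transition zones between layers. The container is independent of the Rayleigh number and of the medium. Its cross-section differs from a square only in an arbitrarily small disc, where it has structure on all scales. The proof uses a hierarchy of chimneys and a fixed-point argument with auxiliary pumps, which are shown to be switched off at every fixed point. We also find a family of maximum principles for planar steady states. It shows that simple periodic rolls satisfy $\Nus\le C\,\Ra^{1/3}$ at fixed period and $\Nus\le C\,\Ra^{2/3}$ at every period.
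\end{abstract}

\section{Introduction}

Buoyancy-driven flow in porous rock governs the heat output of geothermal systems and the rate at which stored carbon dioxide dissolves; see \cite{NB,Hewitt} for surveys. The strength of the transport is measured by the Nusselt number $\Nus$, and the basic problem is to determine its growth with the Rayleigh number $\Ra$. Dimensional reasoning predicts $\Nus\sim\Ra$, and simulations in two and three dimensions support this law \cite{HNL12,HNL14}.

The rigorous theory is one-sided. Following the variational work of Busse and Joseph \cite{BJ}, Doering and Constantin \cite{DC} proved that $\Nus\le C\,\Ra$. The constant was improved in \cite{Otero}, another proof is given in \cite{Seis}, and a stochastic model is treated in \cite{FLN}. Incompressible flows with the right energy budget can achieve linear transport \cite{HCD,DT}, but these flows are prescribed and do not obey Darcy's law. The computed steady solutions are much less efficient. Rolls of fixed period give $\Nus\sim\Ra^{1/3}$ \cite{Fowler,Corson}, and optimizing the period gives about $\Ra^{0.6}$ \cite{WCC}. We know of no proof that any solution of the unforced equations has a Nusselt number growing like a power of $\Ra$. The closest result concerns Stokes flow with additive noise, for which F\"oldes and Park \cite{FP} obtain the exponent $7/192$.

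Natural formations are layered. Sha, Wang and Wu \cite{SWW}, continuing \cite{DW}, showed that the Nusselt number, maximized over initial data, is upper semicontinuous as the transition zones between the layers shrink to sharp interfaces. They single out its dependence on the Rayleigh number as a central open question.

In this paper we determine the exponent in one fixed container, for all layered media at once. Theorem \ref{main} gives steady states with $\Ra^{1-o(1)}\le\Nus\le C\,\Ra$ for every large $\Ra$. There is no forcing, and neither the medium nor the container changes with $\Ra$. Since the linear bound holds in all upright containers, its exponent cannot be lowered in this class, even for steady flow in a homogeneous isotropic medium. The cross-section is specially built, and the corresponding lower bound in a plain box or a periodic layer remains open. For the periodic layer, Theorem \ref{rolls} shows that simple rolls cannot supply it: they obey the upper half of the predicted $1/3$ law, and they never exceed the exponent $2/3$.

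The mechanism is a relay. A thin chimney draws hot fluid from the bottom boundary layer and carries it upward through a nearly isothermal ambient. Before lateral conduction exhausts this chimney, a wider and more weakly connected one takes over the same heat flux, at a smaller temperature excess. Each stage squares the height that has been reached, in units of the buoyancy length $1/\Ra$, so $N$ stages give the exponent $1-2^{-N}$. To produce such a flow without inverting a linearized operator, we add pumps that impose a minimal flow rate in each chimney. Schauder's theorem solves the pumped problem. We then show that, for every solution, buoyancy alone drives more than the minimal rate, so that the pumps are off. The estimates are carried out on a network of vertical rooms, which is a limit of domains made of rooms and thin corridors. This way of realizing a graph is borrowed from spectral geometry \cite{CdV}, and the limiting corridor flux is the one of Scharfetter and Gummel \cite{SG}.

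Section 2 describes the model and states the results. Section 3 sets up the network, and Section 4 shows that its pumps are inactive. Section 5 constructs the container. Section 6 proves the upper bounds, and Section 7 discusses open problems. The Appendix contains bounds for a one-dimensional Green function.

\section{Model Description}

\subsection{Convection in an upright container}
Let $\Sigma\subset\R^2$ be a bounded domain and $\Omega=\Sigma\times(0,1)$. With unit porosity, as in \cite{SWW}, the dimensionless system is
\begin{equation}\label{DB}
\Bu=-K(\nabla p-\Ra\,T\Be_z),\qquad \nabla\cdot\Bu=0,\qquad
\partial_tT+\Bu\cdot\nabla T=\nabla\cdot(D\nabla T).
\end{equation}
All walls are impermeable, the side wall is insulating, and $T=1$ at $z=0$, $T=0$ at $z=1$.

For $\Lambda\ge4$, let $\mathcal M_\Lambda$ be the set of pairs $(K(z),D(z))$ that take values in $[1/\Lambda,\Lambda]$, have total variation at most $\Lambda$, and are constant on $(0,1/\Lambda)$ and on $(1-1/\Lambda,1)$. This class contains $K=D=1$. For a suitable $\Lambda$ it contains any given sharp-interface medium of \cite{SWW}, together with all its diffuse-interface approximations. Every sequence in $\mathcal M_\Lambda$ has a subsequence converging almost everywhere to an element of $\mathcal M_\Lambda$.

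Let $\mathcal V$ be the space of functions in $H^1(\Omega)$ that vanish on the two plates, and let $\bm H$ be the orthogonal complement of $\nabla H^1(\Omega)$ in $L^2(\Omega)^3$. The Darcy velocity $\Bv[T]$ is the unique $\Bv\in\bm H$ such that $\Bv/K-\Ra\,T\Be_z$ is orthogonal to $\bm H$.

\begin{definition}
A \emph{steady state} is a function $T\in 1-z+\mathcal V$ with $0\le T\le1$ such that, with $\Bu=\Bv[T]$,
\begin{equation}\label{weak}
\int_\Omega(D\nabla T-T\Bu)\cdot\nabla\eta=0,\qquad\forall\,\eta\in\mathcal V.
\end{equation}
\end{definition}

Taking $\eta=\eta(z)$ and then $\eta=T-1+z$, we see that the mean vertical heat flux is independent of $z$ and equals the dissipation:
\begin{equation}\label{flux}
\mathcal F:=\frac1{|\Sigma|}\int_\Sigma(u_zT-D\partial_zT)=\frac1{|\Sigma|}\int_\Omega D|\nabla T|^2 .
\end{equation}
The Nusselt number is $\Nus=\mathcal F\int_0^1D^{-1}\dd z$, which equals $1$ for pure conduction. We write $\Nus_{\max}(\Ra)$ for its supremum over all steady states. This is a lower bound for the long-time average of the normalized flux, maximized over initial data.

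\subsection{Main results}

\begin{theorem}\label{main}
Let $\Sigma_0$ be a square, and let $\mathcal B$ be a disc centered at the midpoint of one of its sides. There is a Jordan domain $\Sigma$ with $\Sigma_0\subset\Sigma\subset\Sigma_0\cup\mathcal B$, whose boundary is locally polygonal except at one point, with the following property. For all $\Lambda\ge4$ and $\gamma<1$ there is $\Ra_0$ such that
\[
\Ra^{\gamma}\le\Nus_{\max}(\Ra)\le C(\Lambda)\,\Ra,\qquad\forall\,\Ra\ge\Ra_0,\quad\forall\,(K,D)\in\mathcal M_\Lambda .
\]
In particular, $\log\Nus_{\max}/\log\Ra\to1$ as $\Ra\to\infty$, uniformly on $\mathcal M_\Lambda$.
\end{theorem}

\begin{theorem}\label{rolls}
Let $K=D=1$, and let $(\Bu,p,T)$ be a smooth steady solution of \eqref{DB} between the plates that is independent of $y$ and $L$-periodic in $x$. Its stream function, normalized to vanish on the plates, satisfies
\begin{equation}\label{psi}
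\psi^2\le4\,\Ra\,z\,(1-T).
\end{equation}
If $u_z$ changes sign at most $2n$ times per period on each horizontal line, then
\[
\Nus\le4\max\{1,(n/L)^{2/3}\Ra^{1/3}\}.
\]
For simple rolls, that is, for $n=1$, we have $\Nus\le4\max\{1,\Ra^{2/3}\}$ for every $L$.
\end{theorem}

\section{The Network Model}

Fix $N\ge1$ and $\Lambda\ge4$. In Sections 3--5 lengths are stretched, so that the plates lie at $z=0$ and $z=H$ and $\Ra=1$. A medium is then a pair with $(K(H\,\cdot),D(H\,\cdot))\in\mathcal M_\Lambda$.

\subsection{Rooms and corridors}
We use positive parameters $\mu,W_1,\dots,W_N,\delta$. They are chosen in this order, each sufficiently small in terms of the earlier ones. Put $W_{N+1}=\sqrt{2\delta}$ and $a_0=1$. For $1\le j\le N+1$ define
\begin{equation}\label{par}
\beta_j=\sqrt{\log(1/W_j)},\qquad a_j=\frac{\delta}{W_j^2},\qquad
h_j=\frac{\sqrt{\beta_j}}{W_j}\,\ell_{j-1},\qquad \lambda_j=\frac{a_j}{h_j^2},\qquad \alpha_j=\sum_{0\le i<j}a_i ,
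\end{equation}
where $\ell_0=\sqrt{\beta_1}/\delta$ and $\ell_j=W_j^6h_j^2$ for $1\le j\le N$. Finally let $H=4\Lambda h_{N+1}$. Thus $K$ and $D$ are constant for $z<4h_{N+1}$. For $j\le N$, $h_j$ is a constant multiple of $\delta^{-2^{j-1}}$, and
\begin{equation}\label{H}
H=\mathrm{const}\cdot\delta^{-2^N-1/2}\,|\log 2\delta|^{1/4}.
\end{equation}

The constants $c,C$ depend only on $N$ and $\Lambda$. A constant $C_j$ may also depend on $\mu,W_1,\dots,W_j$, and $O(\cdot)$ may depend on all parameters except $\delta$. We write $o_j$ for a quantity that can be made smaller than any prescribed positive function of $\mu,W_1,\dots,W_{j-1}$ by taking first $W_j$, and then the later parameters, small. Thus $C_{j-1}o_j=o_j$, and $o:=o_{N+1}$ is a quantity that tends to zero with $\delta$. All bounds are uniform in the medium and the solution. For $j\le N$, \eqref{par} gives
\begin{equation}\label{sep}
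3\ell_{j-1}\le W_jh_j,\quad \frac{h_j}{W_j}\le\frac{\ell_j}2,\quad
\sum_{i>j}\frac{a_i}{h_i}=O(\delta^{1/2}h_j^{-2}),\quad \ell_j\sum_{i>j}\lambda_i=O(\delta^3).
\end{equation}
The first inequality also holds for $j=N+1$.

The network is a tree whose vertices, called rooms, are $A_0,\dots,A_N,B_0,\dots,B_N$. The rooms $A_j$ and $B_j$ have area $a_j$. For $1\le j\le N$, corridors of conductance $\lambda_j$ join $A_0$ to the chimney $A_j$ and $B_0$ to the chimney $B_j$. A corridor of conductance $\lambda_{N+1}$ joins $A_0$ to $B_0$. We write $a_x$ and $\lambda_{xy}$ for the area of a room and the conductance of a corridor. By the Lax--Milgram theorem, temperatures $T_x\in L^2(0,H)$ determine Darcy velocities $v_x\in H^1_0(0,H)$ through
\begin{equation}\label{darcy}
v_x=K(T_x-p_x'),\qquad a_xv_x'+\sum_{y\sim x}\lambda_{xy}K(p_x-p_y)=0 .
\end{equation}
The \emph{mirror symmetry} exchanges $A_j$ with $B_j$, replaces $z$ by $H-z$ and $T$ by $1-T$, and reverses the velocities. It preserves the class of media.

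\subsection{The pumped system}
The minimal flow rates are
\[
b_j(z)=a_jW_j\,\varphi_j(z/h_j),\qquad \varphi_j(\zeta)=\mu\big(\min\{\zeta,1\}+\beta_j\min\{\zeta,W_j\}\big),
\]
where $z$ is replaced by $\min\{z,H-z\}$ if $j=N+1$. Let $\chi_{N+1}=1$. For $j\le N$, let $\chi_j$ equal $1$ on $[0,2\ell_j]$, vanish beyond $2\ell_j+h_j$, and be affine in between. Starting from $v_x$, we modify the velocities successively for $j=N+1,N,\dots,1$, using pumps of strength
\[
q_j=\chi_j\,(b_j-n_j)^+ .
\]
\begin{itemize}
\item For $j=N+1$, let $n_{N+1}=\sum_{i=0}^N a_iv_{B_i}$. Add $q_{N+1}/\alpha_{N+1}$ to the velocity in every $B_i$, and subtract it in every $A_i$.
\item For $j\le N$, let $n_j$ be $a_j$ times the current velocity in $A_j$. Add $q_j/a_j$ in $A_j$, and subtract $q_j/\alpha_j$ in $A_0,\dots,A_{j-1}$. Perform the mirror image of this step in the rooms $B_i$, near the top plate.
\end{itemize}
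The resulting velocities $w_x$ satisfy $\sum a_xw_x=0$. They determine unique corridor fluxes $U_{xy}=-U_{yx}$ with $a_xw_x'+\sum_{y\sim x}U_{xy}=0$. A \emph{network solution} is a family $T_x\in H^1(0,H)$ with $0\le T_x\le1$, $T_x(0)=1$, $T_x(H)=0$ and
\begin{equation}\label{heat}
a_x(w_xT_x-DT_x')'+\sum_{y\sim x}\big[U_{xy}^+T_x-U_{xy}^-T_y+\kappa_{xy}(T_x-T_y)\big]=0 .
\end{equation}
Here $\kappa=|U|/(e^{|U|/(\lambda D)}-1)$, with the value $\lambda D$ at $U=0$. Note that $0\le\kappa\le\lambda D\le\kappa+|U|/2$.

\begin{theorem}\label{network}
One can choose $\mu,W_1,\dots,W_N$ and $\delta_0,c_*>0$ such that, for $\delta\le\delta_0$ and every medium, every network solution satisfies
\begin{equation}\label{good}
n_j\ge2b_j\ \text{ on }\operatorname{supp}\chi_j\quad(1\le j\le N+1),\qquad \int_0^H|T_{A_0}'|^2\dd z\ge2c_*\delta,
\end{equation}
together with the mirror images of these inequalities. In particular, all pumps are off.
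\end{theorem}

The proof is given in Section 4. By symmetry it suffices to prove \eqref{good}.

\subsection{Preliminaries}
Fix a network solution. Write $T_j=T_{A_j}$ and $v_j=v_{A_j}$. Put $\theta_j=T_j-T_0$ for $j\le N$ and $\theta_{N+1}=T_{B_0}-T_0$. The upward flow rate beyond the $j$th corridor of $A_0$ is $m_j=n_j+q_j$, and $m_j=\max\{n_j,b_j\}$ where $\chi_j=1$. The volume flux from $A_0$ into this corridor is $m_j'$. The heat flux into it is $m_j'T_0-S_j$, where
\[
S_j=\big((m_j')^-+\kappa_j\big)\theta_j .
\]
For $1\le j\le N+1$ define
\[
\sigma_j=\sum_{i\ge j}m_i,\qquad \Phi_j=\sum_{1\le i<j}m_i\theta_i-D\sum_{0\le i<j}a_iT_i',\qquad Y_j=T_0-\frac{\Phi_j}{\sigma_j}\quad(\text{where }\sigma_j>0).
\]
The rooms $A_0,\dots,A_{j-1}$ together carry the volume flux $-\sigma_j$ and the heat flux $\Phi_j-\sigma_jT_0=-\sigma_jY_j$. Summing \eqref{heat} over them gives
\begin{equation}\label{Y}
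\Phi_j'=\sigma_jT_0'+\sum_{i\ge j}S_i,\qquad \sigma_jY_j'=\sigma_j'(T_0-Y_j)-\sum_{i\ge j}S_i .
\end{equation}
The total heat flux $F=\sum_xa_x(w_xT_x-DT_x')$ is constant. Each room contributes a nonnegative amount at $z=0$, so $F_A:=-DT_0'(0)$ lies in $[0,F]$.

When $j$ is fixed, we drop the index from $W,\beta,h,\varphi$ and use the \emph{level-$j$ variables}
\[
\zeta=z/h,\qquad (n,m,\sigma)=\frac{(n_j,m_j,\sigma_j)}{a_jW},\qquad \theta=\theta_j/W,\qquad \zeta_1=\ell_{j-1}/h=W/\sqrt\beta .
\]
Derivatives and norms of rescaled functions refer to $\zeta$. Note that $|\theta|\le1/W$. Let $\G$ be the solution operator of $y/K-(y'/K)'=g$ on $(0,H/h)$ with zero boundary values. Its properties are collected in Lemma \ref{green}.

\begin{lemma}\label{basic}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item $\displaystyle\sum_xa_x\big(\|T_x'\|_2^2+\|v_x'\|_2^2\big)+\sum_{x\sim y}\Big(\lambda_{xy}\|v_x-v_y\|_2^2+\int_0^H(\lambda_{xy}+|U_{xy}|)(T_x-T_y)^2\Big)\le CF$.
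\item $T_x(z)\ge\min_yT_y(z_0)$ whenever $z\le z_0$.
\item $|n_j|+|m_j|\le Ca_j$ and $|n_j'|+|m_j'|\le Ca_j/h_j$. Also $|v_j'|\le C/h_j$ for $1\le j\le N$.
\item $n-\G\theta=o$ in $W^{1,\infty}$ on $\{z\le3\ell_j\}$, and on the whole interval if $j=N+1$. The oscillation of $n'$ on $[0,W]$ is at most $C$.
\item For $\zeta\le1/W$ we have $m\theta=f+e$, with a constant $f=f_j\in[F_A/\delta,F/\delta]$. Here $\delta e=-\Phi_j+Da_jT_j'+O(\delta^{3/2})$ if $j\le N$. If $j=N+1$, then $-\delta e$ is the sum of $\Phi_{N+1}$ and the same expression for the rooms $B_i$.
\end{enumerate}
Near the bottom plate, (d) and (e) also hold for the chimney $B_1$, with $m=n$ and $f\in[0,F/\delta]$.
\end{lemma}

\begin{proof}
(a) Multiply \eqref{heat} by $T_x$, sum and integrate. This gives
\[
F=\sum_xa_x\int D|T_x'|^2+\sum_{x\sim y}\int\big(\kappa_{xy}+\tfrac12|U_{xy}|\big)(T_x-T_y)^2 .
\]
Next multiply the second equation of \eqref{darcy} by $v_x'/K$, sum, and integrate by parts:
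\[
\sum_xa_x\int\frac{|v_x'|^2}K+\sum_{x\sim y}\lambda_{xy}\int\frac{(v_x-v_y)^2}K=\sum_{x\sim y}\lambda_{xy}\int(v_x-v_y)(T_x-T_y).
\]
The two identities imply (a).

(b) Let $t=\min_yT_y(z_0)$ and test \eqref{heat} with $-(t-T_x)^+$ on $(0,z_0)$. By convexity of $((t-T)^+)^2$, the transport and corridor terms have a nonnegative sum. Hence $(t-T_x)^+$ is constant, and so it is zero.

(c), (d) Eliminating the pressures from \eqref{darcy}, we find in the respective variables $\zeta$
\[
v_j=\G(\theta_j+v_0/K)\quad(1\le j\le N),\qquad
2n_{N+1}=\G\Big(\theta_{N+1}+K^{-1}\sum_{i=1}^Na_i(v_{B_i}-v_{A_i})\Big).
\]
Moreover $v_0=-n_{N+1}-\sum_{i=1}^Na_iv_i$, and the rooms $B_i$ satisfy analogous relations. Since $a_i=O(\delta)$ for $1\le i\le N$, it follows that $|v_x|\le C$, $|v_j'|\le C/h_j$ and $|n_{N+1}'|\le C/h_{N+1}$. For $j\le N$ we have
\begin{equation}\label{omega}
n_j=a_j(v_j-\omega_j),\qquad\omega_j=\sum_{i>j}q_i/\alpha_i .
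\end{equation}
So (c) follows by downward induction on $j$, and \eqref{sep} gives $\omega_j'=O(\delta^{1/2}h_j^{-2})$. Also $|v_0|\le O(\delta)+Cz/h_{N+1}=o$ for $z\le4\ell_N$. Together with the exponential decay of the kernel of $\G$, this proves the first part of (d). For the second, $y=\G\theta$ satisfies $|y''|=|y-K\theta|\le C/W$ on $[0,W]$.

(e) For $j=N+1$ this is the definition of $F$. For $j\le N$ and $z\le h/W$, integrate the first equation of \eqref{Y}, with index $j+1$, by parts. By (c) and \eqref{sep}, $\Phi_{j+1}(z)=\Phi_{j+1}(0)+O(\delta^{3/2})$. Take $f=\Phi_{j+1}(0)/\delta$. The proofs for $B_1$ are the same.
\end{proof}

\section{Inactivity of the Pumps}

We first show that the minimal flow rates confine the temperature drop in $A_0$ to a boundary layer. This forces a heat flux so large that buoyancy exceeds those rates.

\subsection{An upper bound for the flux}

\begin{lemma}\label{upper}
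If $\tau\le1$ and $T_x\ge1-\tau$ on $[0,1/\delta]$ for all $x$, then $F\le C\tau\delta$. In particular, $F\le C\delta$.
\end{lemma}

\begin{proof}
Put $\bar f=F/\delta$, and use level-1 variables for $A_1$ or for $B_1$. We claim that
\begin{equation}\label{slope}
|m|\le C\beta(1+\bar f^{1/2})\zeta\quad\text{on }[0,W].
\end{equation}
Let $y=\G\theta$ and $s=|y'(0)|$. By Lemma \ref{basic}(d), we may assume that $s$ exceeds a large multiple of $\beta$. For $A_1$ we may also assume that $y'(0)>0$, since otherwise $m=\varphi$ on $[0,W]$.

Let $\zeta_*$ be the first point where $|y'|=s/2$. Since $|y|\le C/W$, we have $\zeta_*\le1/W$. On $[0,\zeta_*]$, $y$ has the sign of $y'(0)$, $m=n$, and $|m|\ge s\zeta/3$. As $h_1=\beta/(W\delta)$, Lemma \ref{basic}(a),(e) give $\|e\|_{L^2(0,1/W)}^2\le C\bar fW+o$. The equation $y''=y-K\theta$ now yields
\[
\frac s2\le\int_0^{\zeta_*}K|\theta|\le C+\frac Cs\int_W^{1/W}\frac{\bar f+|e|}\zeta\dd\zeta\le C+\frac Cs\big(\bar f\beta^2+\bar f^{1/2}+1\big).
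\]
This proves \eqref{slope}.

For $z\le1/\delta$, that is, for $\zeta\le W/\beta$, the flow rates in $A_1$ and $B_1$ are therefore at most $C\delta(1+\bar f^{1/2})$. By \eqref{sep}, those beyond the other corridors are $O(\delta^{3/2})$. Averaging $F=\sum a_x(w_x(T_x-1)-DT_x')$ over $[0,1/\delta]$ gives $\bar f\le C\tau(1+\bar f^{1/2})$, and the lemma follows.
\end{proof}

Lemmas \ref{basic} and \ref{upper} imply that $0\le f\le C$ and
\begin{equation}\label{Phi}
\|\Phi_j\|_{L^2(0,H)}^2\le C\delta\Big(1+\sum_{1\le i<j}a_ih_i^2\Big)\le C_{j-1}\delta^2\ell_{j-1},\qquad
\|e\|_{L^2(\zeta\le1/W)}^2\le C_{j-1}\zeta_1 .
\end{equation}

\subsection{The intake zone}
Let $I_j=[0,3]$ for $j\le N$. Let $I_{N+1}=[0,3\Lambda]$, which corresponds to $z\le3H/4$.

\begin{lemma}\label{intake}
In level-$j$ variables:
\begin{enumerate}[label=(\alph*)]
\item $m'\ge0$ on $[0,W]$. On $I_j$ we have $(m')^-\le C/\mu$ and $|m'|\le Cm/\zeta$.
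\item If $f\ge\mu^{3/2}$, then $n\ge2\varphi$ on $I_j$, and $c\sqrt f\le n\le C\sqrt f$ on $[1,3]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=[\zeta_1,1/W]$ if $j\le N$, and $J=[\zeta_1,4\Lambda-\zeta_1]$ if $j=N+1$. Let $d$ be as in Lemma \ref{green}. On $J$ we have $m\ge\varphi\ge\mu d$ and $\|1/\varphi\|_{L^2(J)}^2\le C/(\mu^2W)$. By \eqref{Phi},
\[
\int_{\zeta\le1/W}\Big|\theta-\frac{f\mathbf 1_J}m\Big|\le\frac{2\zeta_1}W+C_{j-1}\Big(\frac{\zeta_1}W\Big)^{1/2}=o_j .
\]
Put $y=\G(f\mathbf 1_J/m)$, so that $0\le y\le C/\mu$. Lemmas \ref{basic}(d) and \ref{green} give
\begin{equation}\label{ny}
|n'-y'|=o_j,\qquad|n-y|\le o_j\,d,\qquad\text{for }\zeta\le1/(2W).
\end{equation}

(a) If $n>\varphi$ somewhere in $[0,W]$, then $n'\ge\mu\beta-C>0$ on all of $[0,W]$, by Lemma \ref{basic}(d). Hence $m'\ge0$ there. On $I_j$, Lemma \ref{green} gives $-Cy\le y'\le Cy/\zeta$. Where $m=n>\varphi$, the remaining bounds follow from this and \eqref{ny}. Where $m=\varphi$ they are clear.

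(b) Let $d(\zeta)=1$ and $\zeta\le1/(2W)$. On $[\zeta-\frac12,\zeta]$ we have $m\le C(y(\zeta)+\mu)$, so that
\[
y(\zeta)\ge cf/(y(\zeta)+\mu).
\]
As $\mu\le\mu^{1/4}\sqrt f$ and $\mu$ is small, $y(\zeta)\ge c\sqrt f$. On $[0,1]$ we have $y''\le y$, so $y/\sinh\zeta$ is nonincreasing there. It follows that $y\ge c\sqrt f\,d$, and hence $m\ge n\ge c\sqrt f\,d$, for $\zeta\le1/(2W)$. Inserting this in the definition of $y$ gives $n\le C\sqrt f$ on $[1,3]$.

Next let $s=y'(0)$. The same monotonicity gives $m\le C(s+\mu\beta)\zeta$ on $[0,1]$. Therefore
\[
s\ge c\int_{\zeta_1}^1\frac fm\ge\frac{cf\beta^2}{s+\mu\beta},\qquad\text{and so}\qquad s\ge c\sqrt f\,\beta .
\]
By Lemma \ref{basic}(d), $n\ge c\sqrt f\beta\zeta$ on $[0,W]$. On $[W,1]$ we have $y\ge c\,y(W)\ge c\sqrt f\beta W$, because $y'\ge-Cy$. Altogether, $n\ge c\sqrt f\,\varphi/\mu\ge2\varphi$ on $I_j$.
\end{proof}

By \eqref{sep} and part (a), for $i>j$ and $z\le3\ell_j$ we have $m_i\ge0$, $m_i'\ge0$ and $|S_i|\le C\lambda_i$. In particular,
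\begin{equation}\label{sigma}
\sigma_j\ge m_j\ge b_j\ge\mu\delta\sqrt{\beta_j}\qquad\text{on }[\ell_{j-1},2\ell_j],
\end{equation}
with the upper end replaced by $3H/4$ if $j=N+1$.

\begin{lemma}\label{drop}
The total variation of $Y_j$ on $I_j\cap\{\zeta\ge\zeta_1\}$ is $o_j$. At some point of $[\ell_{j-1},2\ell_{j-1}]$ we have $T_0-Y_j=o_j$ and, if $j\ge2$, also $T_0-Y_{j-1}=o$.
\end{lemma}

\begin{proof}
We estimate the terms of \eqref{Y} on the stated interval. By \eqref{sep} and \eqref{sigma}, the terms $S_i$ with $i>j$ contribute $o$. Since $\int\varphi^{-2}\dd\zeta\le C_0/(\beta W)$ on this interval, the Cauchy--Schwarz inequality and Lemmas \ref{basic}(a) and \ref{intake}(a) give
\begin{equation}\label{CS}
\Big(\int\frac{|S_j|}{\sigma_j}\dd z\Big)^2\le C\delta\int\frac{(m_j')^-+\lambda_j}{m_j^2}\dd z
=C\int\frac{W(m')^-+1/h}{m^2}\dd\zeta=o_j .
\end{equation}
Next, $|\sigma_j'|\le C\sigma_j/z$ by Lemma \ref{intake}(a). Hence, by \eqref{Phi},
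\[
\int\frac{|\sigma_j'||\Phi_j|}{\sigma_j^2}\dd z\le CW\int\frac{|\Phi_j|/\delta}{\zeta\varphi}\dd\zeta
\le C_{j-1}\frac{W\zeta_1^{1/2}}{\beta\zeta_1^{3/2}}=\frac{C_{j-1}}{\sqrt\beta}=o_j .
\]
Finally, by \eqref{Phi} and \eqref{sigma}, the mean squares of $\Phi_j/\sigma_j$ and $\Phi_{j-1}/\sigma_{j-1}$ over $[\ell_{j-1},2\ell_{j-1}]$ are at most $C_{j-1}/\beta_j$ and $O(\ell_{j-2}/\ell_{j-1})$, respectively.
\end{proof}

\subsection{The transport zone}
Let $j\le N$. Let $\zeta_e$ be the largest number not exceeding $2\ell_j/h+1$ such that $m=\max\{n,\varphi\}$ on $I:=[1,\zeta_e]$. Then $\zeta_e\ge2\ell_j/h$, and $\varphi$ is a constant in $[\mu,2\mu]$ on $I$. The interval $I$ is very long, and we must rule out an oscillating flow rate, which would mix the chimney with the ambient.

An \emph{ascent} of a function $\hat n\in C^1(I)$ is a connected component of $\{\hat n'>0\}$. It is \emph{complete} if it contains no endpoint of $I$. At most two ascents are incomplete.

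\begin{lemma}\label{transport}
There are a constant $k\in[1,2]$ and functions $\hat n\in C^2(I)$, $\vartheta\in W^{1,1}(I)$ and $r,g\ge0$, with $\|n-\hat n\|_\infty+\|r\|_1+\|g\|_1=o_j$, such that:
\begin{enumerate}[label=(\alph*)]
\item $k\hat n-\hat n''=K\vartheta$ and $|\theta-\vartheta|\le r+o$;
\item $\big|\vartheta'-\big((m')^-/\sigma-(m')^+/m\big)\vartheta\big|\le g$, and $(\vartheta^+)'\le g$ on every ascent of $\hat n$;
\item the integral of $(m')^+$ outside the incomplete ascents is $o_j$;
\item the total variation of $Y_j$ on $I$ is $o_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue on an interval $[1,\zeta']\subset I$, under the provisional assumption $\int|m'|\le M/W$, where $M$ is a large constant depending only on $N$ and $\Lambda$. We shall recover this bound with a constant independent of $M$. By continuity in $\zeta'$, the assumption then holds on all of $I$. Put
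\[
\bar T=\alpha_j^{-1}\sum_{0\le i<j}a_iT_i,\qquad Z=T_j-\frac{Da_jT_j'}{m_j},\qquad \xi=\bar T-Y_j,
\]
\[
\vartheta=\frac{Z-Y_j}W,\qquad r=\frac{|T_j-Z|+|\xi|}W,\qquad X=\frac{\|r\|_1}W .
\]
Since $\bar T-T_0=O(\delta)$, we have $|\theta-\vartheta|\le r+O(\delta)$. Let $V$ be the total variation of $Y_j$ on the interval.

\emph{Step 1: the heat balance.} Equation \eqref{heat} in $A_j$ reads
\[
m_jZ'=m_j'(T_j-Z)-\big((m_j')^++\kappa_j\big)\theta_j .
\]
By Lemma \ref{basic}(c) and \eqref{sep}, $|m'|+|\sigma'|\le C/W$ and $\int|\sigma'|=O(\delta^{-1/2})$. Also $\lambda_j\ell_j=\delta W^4$. Hence this equation and \eqref{Y} become
\begin{equation}\label{ZY}
\frac1W\frac{\dd Z}{\dd\zeta}=-\frac{(m')^+}m\theta+g_1,\qquad
\frac1W\frac{\dd Y_j}{\dd\zeta}=-\frac{(m')^-}\sigma\theta+g_2,
\end{equation}
with $\|g_1\|_1+\|g_2\|_1\le C_0(X+W^4)+o$. As in \eqref{CS},
\begin{equation}\label{V}
V\le C\Big(W\int\frac{(m')^-}{m^2}\Big)^{1/2}+W\|g_2\|_1\le C_0(\sqrt M+X).
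\end{equation}

\emph{Step 2: $X=o_j$.} We have $\|T_j'\|_{L^2(0,H)}\le CW$ and $\sqrt{\ell_j}=W^3h$. So $T_j-Z$ contributes at most $CW/\mu$ to $X$.

For $z\ge h$ the pumps of index less than $j$ vanish, and the others shift the velocities in $A_0,\dots,A_{j-1}$ by a common amount. Expressing the heat flux of these rooms through $\bar T$, we obtain
\[
D\alpha_j\frac{\dd\xi}{\dd z}+\sigma_j\xi=\Psi-D\alpha_j\frac{\dd Y_j}{\dd z},\qquad \Psi=\sum_{1\le i<j}a_i(v_i-v_0)(T_i-\bar T).
\]
Lemma \ref{basic}(a) gives $\|\Psi\|_{L^1(0,H)}\le C_{j-1}\delta\ell_{j-1}$, and Lemma \ref{drop} gives $|\xi|\le2$ at $z=h$. Multiplying by the sign of $\xi$ and integrating, we get
\[
\int\sigma_j|\xi|\dd z\le C_{j-1}\delta\ell_{j-1}+C(1+V).
\]
Now $\sigma_j\ge\mu\delta/W$, $Wh=\sqrt\beta\,\ell_{j-1}$ and $\delta\ell_{j-1}\ge1$. So $\xi$ contributes at most $C_{j-1}\beta^{-1/2}(1+V)$ to $X$. With \eqref{V}, this proves $X=o_j$. Subtracting the equations \eqref{ZY} and replacing $\theta$ by $\vartheta$ now gives the first part of (b).

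\emph{Step 3: Darcy's law.} Subtract from the first equation of \eqref{darcy} in $A_j$ its area-weighted mean over $A_0,\dots,A_{j-1}$. With $k=1+a_j/\alpha_j$, this gives, in the variable $z$,
\[
kv_j-h^2v_j''=K(T_j-\bar T)-\frac1{\alpha_j}\Big(\sum_{1\le i<j}a_ih_i^2v_i'\Big)'-\frac1{\alpha_j}\Big(n_{N+1}+\sum_{j<i\le N}a_iv_i\Big).
\]
After division by $W$ and passage to $\zeta$, the right side has the form $K\vartheta+g_3+g_4'+g_5$. Here $\|g_3\|_1\le CWX$, and $\|g_4\|_1=O(\delta)$ by Lemma \ref{basic}(a) and the Cauchy--Schwarz inequality. By \eqref{sep}, both $g_5$ and the function $\omega_j$ of \eqref{omega} have supremum and total variation $O(\delta^{1/2})$.

Extend $g_3,g_4,g_5$ by zero, let $E=e^{-\sqrt k|\zeta|}/(2\sqrt k)$, and set
\[
\rho=E*(g_3+g_5)+E'*g_4-\omega_j/W,\qquad\hat n=n-\rho .
\]
Then (a) holds, and $\|\rho\|_\infty+\|\rho'\|_1\le Wo_j$.

\emph{Step 4: ascents.} On an ascent we have $(m')^-\le|\rho'|$. Since $|\theta|\le1/W$, \eqref{ZY} shows that $\vartheta'\le-(m')^+\vartheta/m+g$ there, after enlarging $g$ by a function whose $L^1$ norm is $o_j$. This completes (b).

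Let $(\zeta_-,\zeta_+)$ be a complete ascent. Then $\hat n''(\zeta_-)\ge0\ge\hat n''(\zeta_+)$, that is, $K\vartheta\le k\hat n$ at $\zeta_-$ and $K\vartheta\ge k\hat n$ at $\zeta_+$. Consequently
\[
k\big(\hat n^+(\zeta_+)-\hat n^+(\zeta_-)\big)\le K\big(\vartheta^+(\zeta_+)-\vartheta^+(\zeta_-)\big)\le K\int_{\zeta_-}^{\zeta_+}g .
\]
Since $n>\varphi$ implies $\hat n>0$, we have $(m')^+\le((\hat n^+)')^++|\rho'|$. Summing over the complete ascents proves (c).

On an incomplete ascent the negative variation of $m$ is $o_j$, and $\mu\le m\le C/W$ everywhere. Together with (c), this gives
\[
\int|m'|\le\frac CW,\qquad\int\frac{|m'|}{m^2}\le\frac C\mu,
\]
with $C$ independent of $M$. The first bound closes the continuity argument. The second, inserted in \eqref{V}, proves (d).
\end{proof}

\subsection{A lower bound for the flux}

\begin{lemma}\label{lower}
There is $T_*\in[0,1]$ such that $T_x\ge T_*-o$ on $[0,H/4]$ for all $x$, and $Y_j=T_*+o_j$ on $[\ell_{j-1},3h_j]$ for all $j$. Moreover,
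\[
F_A\ge c\mu\delta,\qquad\int_0^H|T_0'|^2\dd z\ge c\mu/\ell_0 .
\]
\end{lemma}

\begin{proof}
Consider averages over $[H/4,3H/4]$. For each chimney, the mean square of the temperature difference across its corridor is $O(h_N^2/H)=o$, by Lemma \ref{basic}(a). By Lemma \ref{basic}(e) and \eqref{Phi}, the means of $|\theta_{N+1}|$, of $|T_0-Y_{N+1}|$ and of the mirror image of the latter are also $o$. Choose a height $z_*$ in this interval at which all these quantities are $o$, and put $T_*=T_0(z_*)$.

The first assertion follows from Lemma \ref{basic}(b). The second follows by downward induction on $j$ from Lemmas \ref{drop} and \ref{transport}(d). The mirror statements hold with $1-T_*$ in place of $T_*$.

By Lemma \ref{drop}, $T_0=T_*+o_1$ at some point of $[\ell_0,2\ell_0]$. On $[0,2\ell_0]$ we have $\sigma_1\ge b_1\ge\mu\delta^2z$ and $\sum_i|S_i|=O(\delta^3)$. Since $\Phi_1=-DT_0'$, equation \eqref{Y} gives
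\[
-DT_0'(z)\le F_A\exp\big(-\mu\delta^2z^2/(2D)\big)+O(\delta^2).
\]
Integrating this, and using the mirror symmetry, we obtain
\begin{equation}\label{FA}
F\ge F_A\ge c\sqrt\mu\,\delta\,(1-T_*-o_1),\qquad F\ge c\sqrt\mu\,\delta\,(T_*-o_1).
\end{equation}
Thus $F\ge c\sqrt\mu\,\delta$. Lemma \ref{upper} gives $F\le C(1-T_*+o)\delta$, so $1-T_*\ge c\sqrt\mu$. The bound on $F_A$ now follows from \eqref{FA}. The last bound follows from the Cauchy--Schwarz inequality on $[0,2\ell_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{network}]
Lemma \ref{lower} gives the integral bound in \eqref{good}. It also gives $f\ge c\mu\ge\mu^{3/2}$ at every level, so that $\mu\le\mu^{1/4}\sqrt f$. Lemma \ref{intake}(b) and its mirror image then settle the case $j=N+1$. For $j\le N$ that lemma settles $\zeta\le3$. It remains to show that $n\ge2\varphi$ on $I$, because this forces $\zeta_e=2\ell_j/h+1$.

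Suppose that this fails. Then there is a first point $\zeta_*\in(3,\zeta_e]$ at which $\hat n=5\mu$, and $\hat n'(\zeta_*)\le0$. Let $[\zeta_*,\zeta_{**}]\subset I$ be the maximal interval starting at $\zeta_*$ on which $\hat n'\le0$.

On $[1,2]$ we have $\theta=(f+e)/m$ and $c\sqrt f\le m\le C\sqrt f$. Hence $\vartheta(\zeta_2)\ge c\sqrt f$ at some $\zeta_2\in[1,2]$. Let $\zeta_3\in[\zeta_2,\zeta_*]$ be the first point where $\hat n'\le0$. If $\zeta_3>\zeta_2$, then $\zeta_3$ is the top of an ascent, and
\[
K\vartheta(\zeta_3)\ge k\hat n(\zeta_3)\ge\hat n(\zeta_2)\ge c\sqrt f .
\]
In both cases, the second part of Lemma \ref{transport}(b) gives $\vartheta\ge c\sqrt f$ on $[\zeta_2,\zeta_3]$. All ascents that meet $[\zeta_3,\zeta_{**}]$ are complete, so $\int(m')^+/m=o_j$ over this interval. The first part of Lemma \ref{transport}(b) and Gronwall's inequality give
\[
\vartheta\ge c\sqrt f\quad\text{on }[\zeta_2,\zeta_{**}].
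\]
On $[\zeta_*,\zeta_{**}]$ it follows that $\hat n''=k\hat n-K\vartheta<0$. By maximality, $\zeta_{**}=\zeta_e$. We have thus shown that
\begin{equation}\label{end}
n(\zeta_e)\le6\mu,\qquad\int_{\zeta_e-1}^{\zeta_e}\theta\dd\zeta\ge c\sqrt f .
\end{equation}

These two facts would require cold fluid in the chimney near $\zeta_e$, and the next level excludes this. The window $|\zeta-\zeta_e|\le1/W$ lies in $\{\ell_j\le z\le3\ell_j\}$. There, by Lemma \ref{lower} and \eqref{sigma},
\[
\theta_j^-\le(T_0-T_*)^++o\le o_{j+1}+\frac{|\Phi_{j+1}|}{\mu\delta\sqrt{\beta_{j+1}}} .
\]
By Lemma \ref{basic}(a),(c) and $h\ge1/\delta$, the integral of $|\Phi_{j+1}|$ over the window, with respect to $\zeta$, is at most $C_j\delta$. So the integral of $\theta^-$ over the window is $o_{j+1}$. The region outside the window contributes at most $Ce^{-c/W}/W$ to $\G\theta(\zeta_e)$. Lemmas \ref{basic}(d) and \ref{green} now give
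\[
n(\zeta_e)\ge c\sqrt f-o_j>6\mu,
\]
which contradicts \eqref{end}.
\end{proof}

\section{Construction of the Container}

Fix parameters as in Theorem \ref{network}, with $\delta_0$ small enough for the squares below to be disjoint. Represent $A_0$ by $(0,1)^2$ and $B_0$ by $(2,3)\times(0,1)$. Represent the chimneys by squares of area $a_j$, placed at distance $1$ to the left of $A_0$ and to the right of $B_0$. Join adjacent rooms by straight corridors parallel to the $x$-axis, of length $1$ and width $\lambda_{xy}\varepsilon^2$. Shrinking this figure by the factor $\varepsilon$ gives a polygon $G_\varepsilon\subset(-2\varepsilon,5\varepsilon)\times(0,\varepsilon)$.

A \emph{cell} of a domain $\Sigma$ is a translate of $G_\varepsilon$ that lies in $\Sigma$ and communicates with the rest of $\Sigma$ only through the far ends of one or two straight channels. These channels have length $\varepsilon$ and start from the midpoints of the two free sides of $A_0$.

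\begin{proposition}\label{cells}
Let $M>0$. For every sufficiently small $\varepsilon$ there is $r>0$ with the following property. Suppose that $|\Sigma|\le M$ and that $\Sigma$ contains a family of disjoint cells whose channels have width at most $r$. Then, for every medium, there is a steady state in $\Sigma\times(0,H)$ such that
\[
\int_{G\times(0,H)}|\nabla T|^2\ge c_*\delta\varepsilon^2\qquad\text{for every cell $G$ of the family.}
\]
\end{proposition}

We first transfer the pumps to a cell. Given $T$, let $T_x(z)$ be its mean over the room $Q_x$. Compute $v_x$ and $w_x$ from these means as in Section 3. For a corridor $xy$, let $\Pi_{xy}(z)$ be the sum of $a(w-v)$ over the rooms on the side of $y$. Let $\bm E_{xy}$ be a planar field on $G_\varepsilon$, tangent to the boundary, with
\[
\nabla\cdot\bm E_{xy}=\mathbf 1_{Q_y}/a_y-\mathbf 1_{Q_x}/a_x .
\]
We take it constant in the corridor, a gradient in each of the two rooms, and zero elsewhere. Define
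\[
\bm P[T]=\sum_{x\sim y}\big(-\Pi_{xy}'\bm E_{xy},\ \Pi_{xy}\nabla\cdot\bm E_{xy}\big),
\]
extended by zero and summed over the cells of the family. Then $\bm P[T]\in\bm H$, its vertical component in $Q_x$ is $w_x-v_x$, and it vanishes when all pumps are off. The map $T\mapsto\bm P[T]$ is continuous and bounded from $\mathcal C=\{0\le T\le1\}\subset L^2$ to $L^2$, because taking positive parts is continuous in $H^1$. A \emph{pumped state} is defined like a steady state, but with $\Bu=\Bv[T]+\bm P[T]$.

\begin{lemma}\label{exist}
A pumped state exists.
\end{lemma}

\begin{proof}
Given $S\in\mathcal C$, let $\Bu=\Bv[S]+\bm P[S]$. Let $T\in1-z/H+\mathcal V$ solve $\int(D\nabla T-S\Bu)\cdot\nabla\eta=0$ for all $\eta\in\mathcal V$. The map $S\mapsto\min\{T^+,1\}$ is continuous on $\mathcal C$. Its range is bounded in $H^1\cap L^\infty$, and hence precompact in $L^2$ on any bounded domain. Schauder's theorem gives a fixed point. Testing with $(T-1)^+$ and $T^-$, and using $\Bu\in\bm H$, shows that $0\le T\le1$ at the fixed point. Thus $S=T$.
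\end{proof}

\begin{lemma}\label{limit}
Let $\varepsilon\to0$ along a sequence, and consider pumped states in the isolated cylinders $G_\varepsilon\times(0,H)$, with arbitrary media. Along a subsequence the media converge almost everywhere, and the room means converge weakly in $H^1(0,H)$ to a network solution.
\end{lemma}

\begin{proof}
Undo the shrinking, so that the gradient becomes $\nabla_\varepsilon=(\varepsilon^{-1}\nabla_{x,y},\partial_z)$. In a room, the horizontal part of $\bm P$ comes from Neumann data spread over a mouth of width $O(\varepsilon^2)$. By the trace embedding $H^1(Q)\subset L^4(\partial Q)$, its $L^2$ norm is $O(\varepsilon^{1/2})$. In the corridors its $L^2$ norm is bounded. Since $G_\varepsilon$ is a polygon, $\Bv=-K(\nabla_\varepsilon p-T\Be_z)$ with $p\in H^1$. The energy identities then bound $\nabla_\varepsilon p$ and $\nabla_\varepsilon T$ in $L^2$.

Let $g$ stand for $T$ or $p$, with $p$ normalized to have mean zero over $A_0\times(0,H)$. In each room, $g$ minus its horizontal mean tends to zero in $L^2$. By the same trace embedding, the mean over a mouth differs from the mean over the room by $O(\varepsilon^{1/2})$ in $L^2(0,H)$. In a corridor with longitudinal coordinate $s\in(0,1)$, the factor $\varepsilon^{-2}$ cancels against the width. So the cross-sectional mean of $g$ is bounded in $L^2(0,H;H^1(0,1))$, and $g$ minus this mean tends to zero in mean square. Passing to a subsequence, we obtain weak limits $g_x\in H^1(0,H)$ and $g_{xy}(s,z)$, with $g_{xy}(0,\cdot)=g_x$ and $g_{xy}(1,\cdot)=g_y$. In the rooms the convergence is strong in $L^2$.

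Use continuous test functions that equal smooth functions $\eta_x(z)$ in the rooms and $\eta_{xy}(s,z)$ in the corridors. The corridors have vanishing volume, so their terms with $\partial_z\eta$ disappear. The pressure equation tends to
\[
\sum_xa_x\int K(p_x'-T_x)\eta_x'+\sum_{x\sim y}\lambda_{xy}\iint K\,\partial_sp_{xy}\,\partial_s\eta_{xy}=0 .
\]
Thus $p_{xy}$ is affine in $s$, and \eqref{darcy} holds. Moreover,
\[
\int K|\nabla_\varepsilon p|^2=\int KT\partial_zp\longrightarrow\sum_xa_x\int KT_xp_x',
\]
and the right side is the energy of the limit. Hence $\partial_sp$ converges strongly, in mean square, in the corridors. The functions $\Pi_{xy}$ converge in $H^1$. Consequently the rescaled corridor velocity converges strongly to the flux $U_{xy}(z)$ of Section 3, and the vertical velocity in $Q_x$ converges weakly to $w_x$.

We can now pass to the limit in \eqref{weak}. We find that $J_{xy}=U_{xy}T_{xy}-\lambda_{xy}D\,\partial_sT_{xy}$ is independent of $s$, and that $a_x(w_xT_x-DT_x')'+\sum_{y\sim x}J_{xy}=0$. Solving the first relation in $s$, with end values $T_x$ and $T_y$, shows that $J_{xy}$ is the bracket in \eqref{heat}.
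\end{proof}

\begin{proof}[Proof of Proposition \ref{cells}]
For $t\in[1,2]$, call a family of room means \emph{$t$-good} if \eqref{good} and its mirror image hold with $2$ replaced by $t$. Suppose that room means with values in $[0,1]$ converge weakly in $H^1$, that the media converge almost everywhere, and that the limit is $t$-good. Then the terms of the sequence are eventually $t'$-good for each $1\le t'<t$. Indeed, the $v_x$ converge uniformly, and in $C^1$ near the plates, while each $b_j$ is positive in the interior and has nonzero slope where it vanishes. The inequalities for $n_j$ therefore follow by downward induction on $j$. The integral in \eqref{good} is weakly lower semicontinuous.

By Lemma \ref{limit} and Theorem \ref{network}, all pumped states in the isolated cylinder $G_\varepsilon\times(0,H)$ are thus $\frac32$-good when $\varepsilon$ is small. Fix such an $\varepsilon$. We claim that, for small $r$, every pumped state in $\Sigma\times(0,H)$ is $1$-good on every cell.

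Otherwise, take a sequence of counterexamples with $r\to0$, and translate the offending cell to $G_\varepsilon$. The $L^2$ norms of $\Bv$, $\bm P$ and $\nabla T$ over the whole container are bounded independently of $r$. Along a subsequence the media converge, and on $G_\varepsilon\times(0,H)$ the functions $T$ converge weakly in $H^1$ and the fields $\Bv$ weakly in $L^2$. A smooth test function on the cell extends into the channels with an affine cutoff, and then by zero. The $H^1$ norm of the added part tends to zero. Hence the limit of $\Bv$ lies in the space $\bm H$ of the isolated cylinder, and \eqref{weak} holds there. Darcy's law also holds there, because elements of that space extend by zero to elements of $\bm H$. So the limit is a pumped state of the isolated cylinder. It is $\frac32$-good, which is a contradiction.

For the pumped state of Lemma \ref{exist} we therefore have $\bm P[T]=0$, so it is a steady state. The stated estimate follows from the integral bound in \eqref{good} and Jensen's inequality in $A_0$.
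\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Apply Theorem \ref{network} with $\Lambda=N\ge4$. By \eqref{H}, there is $k_N$ such that every $H=2^k$ with $k\ge k_N$ corresponds to some $\delta\le\delta_0$ with $c_*\delta H\ge H^{1-2^{-N}}$. Choose $N(k)\to\infty$ so slowly that $k\ge k_{N(k)}$.

For all large $k$, place a square of side $k^{-2}$ outside $\Sigma_0$, standing on the given side. Arrange these squares inside $\mathcal B$, with disjoint closures, so that they converge to one point. Take $\varepsilon$ and $r$ from Proposition \ref{cells} for $N=\Lambda=N(k)$, $H=2^k$ and $M=H^2|\Sigma_0\cup\mathcal B|$, with $\varepsilon/H\ll k^{-2}$ and $r<\varepsilon$. Fill the $k$th square with a grid of copies of $H^{-1}G_\varepsilon$, with periods $8\varepsilon/H$ and $2\varepsilon/H$. There are at least $c\,k^{-4}H^2\varepsilon^{-2}$ copies, where $c$ is absolute. In each column, join consecutive copies to each other, and the first one to $\Sigma_0$, by channels of length $\varepsilon/H$ and width $r/H$.

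Let $\Sigma$ be the union of $\Sigma_0$ with all these columns. The columns are disjoint simply connected polygons, each attached along one segment, and they accumulate only at one point. So $\Sigma$ is a Jordan domain of the stated kind.

Now let $(K,D)\in\mathcal M_\Lambda$ and $H=2^k\le\Ra<2H$, with $N(k)\ge2\Lambda$. Stretching lengths by $H$ turns \eqref{DB} into the problem with Rayleigh number $1$ and medium $((\Ra/H)K,D)\in\mathcal M_{N(k)}$. Apply Proposition \ref{cells} to the cells in the $k$th square. Undoing the stretching divides the Dirichlet integral by $H$. By \eqref{flux},
\[
\Nus\ge c(\Lambda,\Sigma)\,H^{-1}\cdot k^{-4}H^2\varepsilon^{-2}\cdot c_*\delta\varepsilon^2\ge c(\Lambda,\Sigma)\,k^{-4}H^{1-2^{-N(k)}} .
\]
For large $k$ this exceeds $\Ra^\gamma$.
\end{proof}

\section{Upper Bounds}

\subsection{General containers}
The linear bound is due to Doering and Constantin \cite{DC}. We check that their argument requires no regularity of $\Sigma$.

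\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Let $\mathcal A\ge0$ be the Neumann Laplacian of $\Sigma$, defined by its quadratic form. Let $\mathcal Q_i$ be its spectral projection onto $[1/i,i]$. Since $K$ depends only on $z$, Darcy's problem decouples along these projections, and the horizontal mean of $T$ drives no flow. Hence $\Bv[\mathcal Q_iT]\to\Bv[T]$ in $L^2$.

The pressure $p$ and the vertical velocity $w$ belonging to $\mathcal Q_iT$ take values in the range of $\mathcal Q_i$. They satisfy $w=K(\Ra\,\mathcal Q_iT-\partial_zp)$ and $\partial_zw=-K\mathcal Ap$, with $w=0$ on the plates. Therefore
\[
\int_\Omega\frac{|\partial_zw|^2}K=\int_0^1\big(\mathcal A(\Ra\,\mathcal Q_iT-w/K),w\big)\dd z\le\frac{\Ra^2}4\int_\Omega K|\nabla T|^2 .
\]
In the limit, $u_z$ vanishes on the plates and $\|\partial_zu_z\|_2\le C\,\Ra\,\|\nabla T\|_2$. Average the first expression in \eqref{flux} over $0<z<d$, with $T-1$ in place of $T$. The Poincar\'e inequality in $z$ gives $\mathcal F\le Cd\,\Ra\,\mathcal F+\Lambda/d$. The choice $d=\min\{1,1/(2C\,\Ra)\}$ yields $\Nus\le C(\Lambda)(1+\Ra)$.
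\end{proof}

\subsection{Planar rolls}

\begin{proof}[Proof of Theorem \ref{rolls}]
Write $(u_x,u_z)=(-\partial_z\psi,\partial_x\psi)$. The pressure is periodic, so $u_x$ has zero horizontal mean, and we may take $\psi=0$ on both plates. The equations are $\Delta\psi=\Ra\,\partial_xT$ and $\Delta T=\Bu\cdot\nabla T$, and $0\le T\le1$. For $b\in\R$ put
\[
f_b=\Ra\,T+b\psi-b^2z .
\]
Since $\Bu\cdot\nabla\psi=0$,
\[
(\Bu+b\Be_x)\cdot\nabla f_b=\Ra\,\Bu\cdot\nabla T-b^2u_z+b\,\Ra\,\partial_xT+b^2\partial_x\psi=\Delta f_b .
\]
The maximum principle gives $f_b\le\Ra$. Thus $b^2z-b\psi+\Ra(1-T)\ge0$ for every real $b$, which is \eqref{psi}.

On each horizontal line, $\psi$ has at most $2n$ intervals of monotonicity per period. So the horizontal mean of $|u_z|$ is at most $8(n/L)\sqrt{\Ra\,z}$. Averaging the flux $u_z(T-\frac12)-\partial_zT$ over $0<z<d$ gives
\[
\Nus\le\frac{8n}{3L}\sqrt{\Ra\,d}+\frac1d .
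\]
Take $1/d=\max\{1,(n/L)^{2/3}\Ra^{1/3}\}$ to obtain the second assertion.

Finally, let $\tilde T$ be $T$ minus its horizontal mean, and let brackets denote volume averages. Since $\Nus=\langle|\nabla T|^2\rangle\ge1+\langle|\partial_xT|^2\rangle$, we have
\[
\Nus-1=\langle u_z\tilde T\rangle\le\Ra\,\langle\tilde T^2\rangle\le\Ra\,(L/2\pi)^2(\Nus-1).
\]
So either $\Nus=1$ or $1/L\le\sqrt\Ra/(2\pi)$. This proves the last assertion.
\end{proof}

\section{Conclusion}

In one fixed upright container, the maximal Nusselt number of steady Darcy--Boussinesq convection has exponent $1$. This holds for the homogeneous medium and for every layered medium. In this container the sharp- and diffuse-interface models of \cite{SWW} therefore share the same transport exponent, uniformly in the width of the transition zones. Simple planar rolls, in contrast, are limited to the exponent $2/3$.

The construction relies on fine side walls, which separate the chimneys from the ambient. Whether a smooth container or a periodic layer supports comparable solutions is not settled here. We have not quantified the $o(1)$ in the exponent, and we do not know whether it can be removed. The stability of the steady states is also open, as is the question whether the bound $\Nus\le C\,\Ra^{2/3}$ extends to all planar steady states of the homogeneous layer.

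\appendix
\section{A one-dimensional Green function}

\begin{lemma}\label{green}
Let $l\ge4$, $1/\Lambda\le K\le\Lambda$, and $d(\zeta)=\min\{\zeta,l-\zeta,1\}$. The Dirichlet Green function of $y\mapsto y/K-(y'/K)'$ on $(0,l)$ satisfies
\[
0\le\G(\zeta,\zeta')\le C\,d(\zeta')e^{-c|\zeta-\zeta'|},\qquad|\partial_\zeta\G(\zeta,\zeta')|\le Ce^{-c|\zeta-\zeta'|},
\]
\[
\G(\zeta,\zeta')\ge c\,d(\zeta)d(\zeta')\ \text{ if }|\zeta-\zeta'|\le1,\qquad\partial_\zeta\G(0,\zeta')\ge c\ \text{ if }\zeta'\le1 .
\]
If $g\ge0$ and $y=\G g$, then $-Cy/\min\{l-\zeta,1\}\le y'\le Cy/\min\{\zeta,1\}$. The constants depend only on $\Lambda$.
\end{lemma}

\begin{proof}
For a positive supersolution $y$, the function $q=y'/(Ky)$ satisfies $q'\le1/K-Kq^2$. Comparison with the equation $q'=\Lambda-q^2/\Lambda$, forward and backward, gives the last assertion.

Let $y_-$ and $y_+$ be the positive solutions of the homogeneous equation that vanish at $0$ and at $l$, respectively, with $|y_\pm'|/K=1$ there. For them the Riccati inequality is an equality. So $q_-$ is comparable to $1/\min\{\zeta,1\}$, and $-q_+$ is comparable to $1/\min\{l-\zeta,1\}$. Also $y_-$ is comparable to $\zeta$ on $[0,1]$, and similarly for $y_+$. Now $\G(\zeta',\zeta')=1/(q_--q_+)(\zeta')$ is comparable to $d(\zeta')$, and
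\[
\G(\zeta,\zeta')=\G(\zeta',\zeta')\,y_\pm(\zeta)/y_\pm(\zeta')\qquad\text{for }\pm(\zeta-\zeta')\ge0 .
\]
The four bounds follow.
\end{proof}

\end{document}
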